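\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Sk}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}

\title{Speed and fluctuations of the tagged particle in the exclusion process on Galton--Watson trees}
\author{Claude}
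\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a tagged particle in the equilibrium exclusion process, with variable or constant speed, on a supercritical Galton--Watson tree conditioned to be infinite. The offspring distribution $(p_k)$ is only assumed to have a finite mean. We prove that the particle has a positive linear speed, and that its distance from the root satisfies a quenched invariance principle if and only if $p_0=0$ or $p_1$ is smaller than the probability that a site of degree two is vacant. This settles both conjectures of Gantert and Schmid. We also give a variational formula for the speed. It shows that the explicit formulas in the literature are incorrect: at density $\rho$, the speed in the variable speed model is strictly smaller than $1-\rho$ times the speed of a single particle.
\end{abstract}

\noindent\textbf{Keywords:} Exclusion process, Galton--Watson trees, tagged particle, invariance principle, trapping\\
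\textbf{AMS subject classification:} 60K35, 60K37, 60F17

\section{Introduction}

In the simple exclusion process, particles perform random walks on a graph, and jumps to occupied sites are cancelled. One way to measure the effect of this interaction is to start in equilibrium and to follow one particle, the \textbf{tagged particle}. Gantert and Schmid \cite{GS} studied this problem on Galton--Watson trees without leaves. Their main theorem is a law of large numbers with an explicit speed. They conjectured that the speed stays positive when the tree has leaves, and that a quenched central limit theorem holds when it has none.

We prove both conjectures, and we determine exactly when the invariance principle holds on trees with leaves. The answer depends on the density. A particle at the bottom of a dead-end path of length $\ell$ can get out only after all particles above it have left, and this takes a time exponential in $\ell$. Such traps never destroy the linear speed, but at high density they destroy the diffusive fluctuations.

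We also find that the speed is not the one stated in \cite{GS} and, for regular trees, in \cite{CCGS}. For this reason we do not use the limit theorems of these papers. The graph distance on a tree is the square of a Hilbert space distance, so the speed is a self-diffusion coefficient and has a variational description. Our main tool is an $L^1$ Poincar\'e inequality for the environment seen from the tagged particle. It needs only a first moment of the offspring distribution, and it holds up to the trapping threshold.

\subsection{Outline of the paper}

The model is defined in Section \ref{sec:model}, the results are stated in Section \ref{sec:main}, and earlier work is discussed in Section \ref{sec:related}. Sections \ref{sec:trees} and \ref{sec:env} introduce the measures on trees and the environment process. The Poincar\'e inequalities are proved in Section \ref{sec:poincare}. In Section \ref{sec:speed} we deduce ergodicity and the results on the speed. Section \ref{sec:clt} proves the invariance principle below the threshold, and Section \ref{sec:traps} shows that it fails at and above the threshold. We end with two open problems.

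\subsection{The model}\label{sec:model}

Let $Z$ have the \textbf{offspring distribution} $(p_k)_{k\ge0}$. Throughout, we assume only that
\[
\mathfrak m:=\E[Z]\in(1,\infty),
\]
and we write $q<1$ for the extinction probability. The \textbf{augmented Galton--Watson tree} $(T,o)$ consists of two independent Galton--Watson trees whose roots are joined by an edge, with $o$ one of the two roots. We always condition $T$ to be infinite. We write $d(\cdot,\cdot)$ for the graph distance, $|x|=d(o,x)$, and $[x,y]$ for the path from $x$ to $y$.

Put $m_x=1$ in the \textbf{variable speed model} and $m_x=\deg(x)$ in the \textbf{constant speed model}. Each directed edge $(x,y)$ carries an independent Poisson clock of rate $1/m_x$. When it rings, a particle at $x$ moves to $y$, provided that $y$ is vacant. Bond percolation on $T$ has critical value $1/\mathfrak m>0$, so this defines a Feller process $(\eta_t)_{t\ge0}$ on $\{0,1\}^{V(T)}$, see \cite[Proposition A.1]{GS}.

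Fix $\alpha\in(0,\infty)$, and let $\nu$ be the product measure under which $x$ is occupied with probability $\rho_x$ and vacant with probability $w_x$, where
\[
\rho_x=\frac{\alpha m_x}{1+\alpha m_x},\qquad w_x=\frac1{1+\alpha m_x}.
\]
In the variable speed model, this is the Bernoulli measure with density $\rho=\alpha/(1+\alpha)\in(0,1)$. We start from the \textbf{Palm measure} $\nu^*=\nu(\,\cdot\mid\eta(o)=1)$ and denote by $X_t$ the position of the particle which started at $o$. The probability that a site of degree two is vacant will be called $w_*$. Thus
\[
w_*=1-\rho\quad\text{(variable speed)},\qquad w_*=\frac1{1+2\alpha}\quad\text{(constant speed)}.
\]

\subsection{Main results}\label{sec:main}

Our first result proves \cite[Conjecture 7.1]{GS}.

\begin{theorem}\label{thm:LLN}
In both models and for every $\alpha\in(0,\infty)$, there is a constant $v\in(0,\infty)$ such that $|X_t|/t\to v$ almost surely. It is given by the variational formula \eqref{eq:variational}.
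\end{theorem}

In the variable speed model we write $v(\rho)$ for the speed. A single particle in this model has speed
\[
v_0=(1-q^2)\Big(\E\Big[\frac{1-q^{Z+1}}{Z+1}\Big]\Big)^{-1}-2 .
\]
Indeed, the discrete-time walk has speed $1-2h$, where $h$ is the mean of $1/\deg(o)$, see \cite{LPP} and \cite[Proposition 4.9]{AL}, and $h$ is also the asymptotic mean holding time.

\begin{theorem}\label{thm:density}
Consider the variable speed model.
\begin{itemize}
\item[(i)] The function $\rho\mapsto v(\rho)/(1-\rho)$ is non-increasing and has a positive limit as $\rho\uparrow1$. Moreover, $v(\rho)<(1-\rho)v_0$ for every $\rho\in(0,1)$.
\item[(ii)] On the $d$-regular tree with $d\ge3$,
\[
\frac{(d-2)^2}{d-2+2\rho}\le\frac{v(\rho)}{1-\rho}<d-2
\qquad\text{and}\qquad
\lim_{\rho\uparrow1}\frac{v(\rho)}{1-\rho}=\frac{(d-2)^2}{d}.
\]
\end{itemize}
\end{theorem}

The fluctuations are governed by the condition
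\begin{equation}\label{eq:condition}
p_0=0\qquad\text{or}\qquad p_1<w_* .
\end{equation}

\begin{theorem}\label{thm:CLT}
Let $Y^t_s=(|X_{st}|-vst)/\sqrt t$ for $s\in[0,1]$. The following holds in both models.
\begin{itemize}
\item[(i)] Assume \eqref{eq:condition}. There is a constant $\sigma\in(0,\infty)$ such that, for almost every tree and $\nu^*$-almost every initial configuration, $Y^t$ converges in law in the Skorokhod space, as $t\to\infty$, to a Brownian motion with variance $\sigma^2$. The annealed mean of $|X_t|$ is $vt+o(\sqrt t)$.
\item[(ii)] Assume that \eqref{eq:condition} fails. Then for almost every tree and $\nu^*$-almost every initial configuration, $Y^t$ does not converge in law to a continuous process. With $\kappa=\log p_1/\log w_*\in(0,1]$, the annealed law satisfies
\[
\lim_{c\downarrow0}\,\liminf_{t\to\infty}\,\mathbb P\Big(\sup_{s\le t}\big||X_s|-vs\big|\ge c\,t^{1/(1+\kappa)}\Big)=1 .
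\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The case $p_0=0$ of Theorem \ref{thm:CLT}(i) implies \cite[Conjecture 7.3]{GS}, including the annealed centering used there. With leaves, the critical density in the variable speed model is $1-p_1$.
\item[(ii)] For $p_0=0$, \cite[Theorem 1.2(i)]{GS} states that $v(\rho)=(1-\rho)v_0$. By Theorem \ref{thm:density}, this fails for every offspring distribution and every $\rho\in(0,1)$. On regular trees the two models differ by a linear time change, so the formulas in \cite[Theorem 1.2(ii)]{GS} and \cite[Theorem 1.1]{CCGS} fail as well. (We use the numbering of the arXiv versions.)
\item[(iii)] Both papers fix a ray and average the local drift away from it under the stationary law of the environment. However, this drift also depends on the direction of the ray as seen from the particle, and the environment \emph{together with this direction} is not stationary. Informally, the site which the particle has just left is more likely to be vacant than a typical site.
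\end{itemize}
\end{remark}

\subsection{Related work}\label{sec:related}

The speed of a single random walk on a Galton--Watson tree was computed by Lyons, Pemantle and Peres \cite{LPP}. For central limit theorems, see \cite{Bow,GN,PZ}. These use regeneration times and assume more than a first moment. The closest works on the tagged particle are \cite{CCGS,GS}. The environment process and its reversible measures, in the case $p_0=0$, are due to \cite{GS}. An annealed central limit theorem on regular trees is stated in \cite{CCGS}, with the centering discussed above.

On $\mathbb Z^d$, the invariance principle is due to Kipnis and Varadhan \cite{KV}. Our variational formula is the analogue of the one for the self-diffusion coefficient \cite{DFGW,Spo}, and the reduction of tracer mobility by backward correlations is well known in physics \cite{NK}. The idea that transience allows one to create a particle at finite cost appears in Sethuraman, Varadhan and Yau \cite{SVY}. Lemma \ref{lem:moving} is a crude version, allowing unbounded disorder, of the moving particle lemma of Quastel and Yau, see \cite{Qua}. Lemma \ref{lem:cheeger} is modelled on the spectral gap of Bernoulli graphings, see \cite{BSV,JT}. The centering of the horodistance by a Gromov product in Section \ref{sec:clt} is adapted from Benoist and Quint \cite{BQ}. A related expression for the speed of random walks on unimodular trees in terms of the limiting end is given in \cite{GH}.

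\section{Spaces and measures for trees}\label{sec:trees}

Constants $C$ depend only on the model, on $\alpha$ and on $(p_k)$. Note that $1\le m_x\le C/w_x\le C^2m_x$ and $\rho_x\ge1/C$.

Given $T$, we sample $\eta$ from $\nu$, and we attach independent standard Gaussian variables $\gamma_0(x,y)$ to the directed edges. We call $\eta$ and $\gamma_0$ the \textbf{marks} and put
\[
\gamma(x,y)=\big(\gamma_0(x,y)-\gamma_0(y,x)\big)/\sqrt2 .
\]
The Gaussian marks do not influence the dynamics. They serve as test functions, and they remove all symmetries of the tree. All functions of rooted marked trees are measurable and invariant under isomorphisms. We use the same symbol for a measure and its expectation.

Let $\U$ be the law of the marked tree, biased by $1/\deg(o)$. It satisfies the \textbf{mass transport principle} $\U[\sum_z\Phi(o,z)]=\U[\sum_z\Phi(z,o)]$ for functions $\Phi\ge0$ of the marked tree and two of its vertices, see \cite{AL}. Since $\mathfrak m<\infty$,
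\begin{equation}\label{eq:moments}
\U[\#\{z:|z|=n\}]\le C\mathfrak m^n\qquad\text{and}\qquad\U[\deg(o)^2]<\infty .
\end{equation}

For $x\sim y$, the \textbf{branch} $T^x_y$ is the component of $y$ after deleting the edge $\{x,y\}$, rooted at $y$. Let $\G$ be the law of a marked Galton--Watson tree conditioned to be infinite. We regard it as a branch, so every degree is one plus the number of children. Its \textbf{backbone} consists of the vertices with infinitely many descendants. A backbone vertex $z$ has $k(z)\ge1$ children in the backbone, and the finite subtrees of its other children are its \textbf{bushes}. The \textbf{decoration} of $z$ consists of $k(z)$ and the unmarked bushes. We use the following standard facts, see \cite[Section 5.7]{LP}.
\begin{itemize}
\item Given the decoration of the root, its $k$ infinite subtrees are independent with law $\G$.
\item Given $k$ and the degree of the root, its bushes are independent Galton--Watson trees with offspring distribution $(p_jq^{j-1})_{j\ge0}$. This distribution is subcritical with an exponential tail, so the size of a bush has all moments.
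\end{itemize}
For a function $\psi$ of the decoration, put $\|\psi\|_m^2=\G[m\psi^2]$, where $m$ and $\psi$ are evaluated at the root. Note that $\G[m]<\infty$ and $\beta:=\G[1/k]<1$. The \textbf{random ray} $z_0,z_1,\dots$ starts at the root and moves to a uniformly chosen backbone child at each step. Let $\theta(z)$ be the probability, given the tree, that it visits $z$. Then $\theta(z_n)=\prod_{i<n}k(z_i)^{-1}$, and the decorations of $z_0,z_1,\dots$ are i.i.d.

The \textbf{core} of $T$ is the union of its bi-infinite self-avoiding paths. A core vertex $x$ has $k(x)+1$ core neighbors, and every other vertex lies in a bush of a unique core vertex. Let $\A$ be the law of two independent $\G$-trees $T_x,T_y$ whose roots are joined by a directed edge $(x,y)$. By the definition of $\U$, there is $c_0>0$ with
\begin{equation}\label{eq:edge}
\U\Big[\sum_{y\sim o}\one_{\{\{o,y\}\text{ in the core}\}}\Phi(o,y)\Big]=c_0\,\A[\Phi(x,y)].
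\end{equation}
Transporting mass from each vertex to the nearest core vertex gives
\begin{equation}\label{eq:vertex}
\U[\Phi(o)]=c_0\,\A\Big[\frac1{k(x)+1}\Big(\Phi(x)+\sum_{b}\sum_{u\in b}\Phi(u)\Big)\Big],
\end{equation}
where $b$ runs over the bushes of $x$.

\section{Stationarity for the environment process}\label{sec:env}

The \textbf{environment process} is $\omega_t=(T,\gamma_0,\eta_t,X_t)$, seen as a marked tree rooted at $X_t$. Let $\Q=\U(\,\cdot\mid\eta(o)=1)$. The initial law of Section \ref{sec:model} is equivalent to $\Q$, with density proportional to $\deg(o)/\rho_o$. We write $P$ and $E$ for the process started from $\Q$, $P_\omega$ and $E_\omega$ for the process started from $\omega$, and $(P_t)$ and $L$ for its semigroup and generator on $L^2(\Q)$.

A function $f$ of the environment is \textbf{local} if it is bounded and depends on $\eta$ only in a ball of fixed radius around the root. It may depend on $(T,\gamma_0)$ in an arbitrary way. We associate with $f$ the functions
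\[
F_x(\eta)=f(T,\gamma_0,\eta^{x\to1},x),\qquad\bar F_x=\nu[F_x],
\]
where a superscript $z\to i$ sets $\eta(z)$ equal to $i$. For a function $g$ of $\eta$, let $\|g\|$ be its $L^2(\nu)$-norm and
\[
\partial_zg=g^{z\to1}-g^{z\to0},\quad
\nabla_{zz'}g=g^{z\to1,z'\to0}-g^{z\to0,z'\to1},\quad
\cD_{zz'}(g)=w_zw_{z'}\|\nabla_{zz'}g\|^2 .
\]
Sums over $\{z,z'\}$ below run over edges.

\begin{proposition}\label{pro:form}
The measure $\Q$ is reversible for the environment process. The local functions are a core for its Dirichlet form, which is given on them by
\begin{equation}\label{eq:form}
\cE(f)=\frac{\alpha}{\U[\rho_o]}\,\U\Big[\frac12\sum_{y\sim o}w_ow_y\|F_y^{o\to0}-F_o^{y\to0}\|^2+\rho_o\sum_{\{z,z'\}\not\ni o}\cD_{zz'}(F_o)\Big].
\end{equation}
\end{proposition}

\begin{proof}
Fix $T$. We have $\rho_xw_y/m_x=\alpha w_xw_y$, which is symmetric in $x$ and $y$. Hence, if only finitely many edges are in use, $(X_t,\eta_t)$ is reversible for the measure $\sum_x\delta_x\otimes\eta(x)\nu(\dif\eta)$. This persists as the set of edges increases to the whole tree. The mass transport principle allows us to move the root from $X_0$ to $X_t$, and the reversibility of $\Q$ follows.

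For local $f$, the process $f(\omega_t)$ changes only when a clock rings within a fixed distance of $X_t$. By \eqref{eq:moments}, this happens at an integrable rate. Dynkin's formula then shows that the Dirichlet form of $f$ is half the expected sum of its squared increments weighted by their rates, which is \eqref{eq:form}. The core property is proved in the appendix.
\end{proof}

We split the energy into the local contributions
\[
\en(x,y)=w_xw_y\|F_y^{x\to0}-F_x^{y\to0}\|^2+\sum_{\{z,z'\}\subseteq T^x_y}\cD_{zz'}(F_x),\qquad\en(x)=\sum_{y\sim x}\en(x,y).
\]
By \eqref{eq:form}, \eqref{eq:edge} and \eqref{eq:vertex},
\begin{equation}\label{eq:energy}
\A\Big[\en(x,y)+\en(y,x)+\frac1{k(x)+1}\sum_b\sum_{u\in b}\en(u)\Big]\le C\cE(f).
\end{equation}

We also need two consequences of the spectral theorem, see \cite{KV}. For $g\in L^2(\Q)$, put $\|g\|_{-1}^2=\sup_f\{2\Q[gf]-\cE(f)\}$, with $f$ local. First,
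\begin{equation}\label{eq:KV}
\frac1t\,E\Big[\Big(\int_0^tg(\omega_s)\dif s\Big)^2\Big]\ \uparrow\ 2\|g\|_{-1}^2\qquad\text{as }t\uparrow\infty .
\end{equation}
Second, if $\|g\|_{-1}<\infty$ and $u_\lambda=(\lambda-L)^{-1}g$, then $\lambda u_\lambda\to0$ in $L^2(\Q)$ and $\cE(u_\lambda-u_{\lambda'})\to0$ as $\lambda,\lambda'\downarrow0$.

\section{Poincar\'e inequalities for the environment process}\label{sec:poincare}

The first two parts of the next proposition concern the core and hold at every density. The third part includes the bushes.

\begin{proposition}\label{pro:poincare}
For all $f$ in the domain of $\cE$ and all functions $\psi\ge0$ of the decoration with $\|\psi\|_m<\infty$, the following holds.
\begin{itemize}
\item[(i)] $\big|\A[(\psi(x)-\G[\psi])F_x]\big|\le C\|\psi\|_m\,\cE(f)^{1/2}$.
\item[(ii)] $\A\big[\psi(x)\,|F_x-\A[F_x]|\big]\le C\|\psi\|_m\,\cE(f)^{1/2}$.
\item[(iii)] Under \eqref{eq:condition}, $\Q\big[\deg(o)\,|f-\Q[f]|\big]\le C\,\cE(f)^{1/2}$.
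\end{itemize}
\end{proposition}

The left-hand sides are continuous on $L^2(\Q)$, so it suffices to consider local $f$. We begin with the cost of changing the occupation of one site. It will be important that no $m_z$ appears to a power higher than one.

\begin{lemma}\label{lem:moving}
For a self-avoiding path $z_0,\dots,z_n$ with $n\ge1$ and $g\in L^2(\nu)$,
\[
\|\partial_{z_0}g\|\le C\sqrt{m_{z_0}}\,\|\partial_{z_n}g\|+C\Big(K\sum_{i=1}^n\cD_{z_{i-1}z_i}(g)\Big)^{1/2},
\qquad
K=n^2\sum_{i=1}^n\ \prod_{z\in\{z_0,z_{i-1},z_i,z_n\}}m_z .
\]
Each product is over a set, without repetitions.
\end{lemma}

\begin{proof}
Write $i$ for $z_i$. For $s\in\{0,1\}$, we have $(\partial_0g)^{n\to s}=(\partial_ng)^{0\to s}+\nabla_{0n}g$. Since $\max(w_n/w_0,\rho_n/\rho_0)\le Cm_0$, it remains to bound $\|\nabla_{0n}g\|$.

Let $\zeta$ be a configuration with $\zeta(0)=\zeta(n)=0$. For $1\le i\le n$, let $a$ be the last vacant site in $\{0,\dots,i-1\}$ and $a'$ the first vacant site in $\{i,\dots,n\}$. Put $\zeta_i=\zeta+\delta_a+\delta_{a'}-\delta_{i-1}-\delta_i$, which vanishes at $i-1$ and $i$. For consecutive vacant sites $a<a'$, the sum of $\nabla_{i-1,i}\,g(\zeta_i)$ over $a<i\le a'$ telescopes to $g(\zeta+\delta_a)-g(\zeta+\delta_{a'})$. Hence
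\[
\nabla_{0n}g(\zeta)=\sum_{i=1}^n\nabla_{i-1,i}\,g(\zeta_i).
\]
Fix $i$. For each of the at most $n^2$ values of $(a,a')$, the map $\zeta\mapsto\zeta_i$ is injective, and the $\nu$-weight of $\zeta$ is $m_{i-1}m_i/(m_am_{a'})$ times that of $\zeta_i$. Since $i=1$ forces $a=0$ and $i=n$ forces $a'=n$, this ratio is at most $\prod_{z\in\{i-1,i\}\setminus\{0,n\}}m_z$. Dividing by $\nu(\zeta(0)=\zeta(n)=0)=w_0w_n$, we see that the $i$-th summand has squared norm at most
\[
Cn^2\,\cD_{i-1,i}(g)\prod_{z\in\{0,i-1,i,n\}}m_z .
\]
The triangle and Cauchy--Schwarz inequalities finish the proof.
\end{proof}

For $\|\psi\|_m<\infty$, put $\tilde\psi=\psi-\G[\psi]$ and $\Theta=\sum_z\theta(z)\tilde\psi(z)$, where the sum is over the backbone of a $\G$-tree. The contributions of the generations are martingale differences, and the $n$-th has variance $\beta^n\G[\tilde\psi^2]$. Thus $\Theta$ is well defined and centered, and $\G[\Theta^2]\le C\|\psi\|_m^2$.

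\begin{lemma}\label{lem:flip}
There is a function $R\ge m_{z_0}$ of an unmarked infinite branch with root $z_0$ such that
\begin{equation}\label{eq:flip}
\|\partial_{z_0}g\|^2\le R\sum_{\{z,z'\}\text{ in the backbone}}\cD_{zz'}(g)
\end{equation}
for all $g$ depending on finitely many sites of $T$, and such that for all $\psi$,
\begin{equation}\label{eq:Rmoments}
\G[R\,\psi(z_0)^2]+\G[R\,\Theta^2]\le C\|\psi\|_m^2 .
\end{equation}
In particular, $\G[R]<\infty$.
\end{lemma}

\begin{proof}
Put $n_j=2^j-1$. Apply Lemma \ref{lem:moving} to the piece of the random ray from $z_{n_j}$ to $z_{n_{j+1}}$. Denote the constant for this piece by $K_j$ and the sum of the $\cD_{zz'}(g)$ along it by $\cD_j$. Since $\partial_zg=0$ for distant $z$, iteration gives
\[
\|\partial_{z_0}g\|\le\sum_{j\ge0}C^{j+1}(\Lambda_j\cD_j)^{1/2},\qquad\Lambda_j=K_j\prod_{i<j}m_{z_{n_i}} .
\]
Let $\langle\cdot\rangle$ be the average over the ray. An edge below $z$ lies on the ray with probability at most $\theta(z)$. Therefore $\langle\cD_j/\theta(z_{n_j})\rangle$ is at most the sum in \eqref{eq:flip}. By the Cauchy--Schwarz inequality, first for $\langle\cdot\rangle$ and then for the sum over $j$, we obtain \eqref{eq:flip} with
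\[
R=\sum_{j\ge0}C_1^{j+1}\langle\Lambda_j\theta(z_{n_j})\rangle
\]
for some constant $C_1\ge1$. The term $j=0$ shows that $R\ge m_{z_0}$.

Now $\Lambda_j$ is $4^j$ times a sum of $2^j$ products, each containing $m_{z_i}$ for at most $j+4$ distinct indices $i$. As the decorations along the ray are i.i.d., we get for every $i$
\begin{equation}\label{eq:Lambda}
\G\langle\Lambda_j\theta(z_{n_j})\psi(z_i)^2\rangle\le8^j\,\G[m]^{j+4}\,\beta^{\,n_j-j-5}\,\|\psi\|_m^2 .
\end{equation}
This decays faster than exponentially in $j$, which bounds the first term in \eqref{eq:Rmoments}.

For the second term, put $N=n_{j+1}$ and condition on $z_0,\dots,z_N$ and their decorations. Then $\Theta$ is $\sum_{i\le N}\theta(z_i)\tilde\psi(z_i)$ plus a convex combination of copies of $\Theta$, which come from the remaining backbone children of these vertices. Hence its conditional second moment is at most $2(N+1)\sum_{i\le N}\tilde\psi(z_i)^2+2\G[\Theta^2]$. Apply \eqref{eq:Lambda} to $\tilde\psi$ and to the constant $1$, and sum over $j$.
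\end{proof}

Under $\A$, we write $R_x=R(T_x)$ and $R_y=R(T_y)$. These are independent. We have
\begin{equation}\label{eq:three}
|F_y-F_x|\le|F_y^{x\to0}-F_x^{y\to0}|+|\partial_yF_x|+|\partial_xF_y| ,
\end{equation}
so $\|F_y-F_x\|^2\le CR_xR_y(\en(x,y)+\en(y,x))$ by Lemma \ref{lem:flip}. With \eqref{eq:energy}, this gives for every function $\Phi$ of the unmarked branch
\begin{equation}\label{eq:shift}
\A\big[|\Phi(T_x)|\,|F_y-F_x|\big]\le C\,\G[R\Phi^2]^{1/2}\,\cE(f)^{1/2}.
\end{equation}
Thus the energy controls shifts of the root along the core, whatever the configuration. We show next that these shifts control $F$ itself.

A \textbf{junction} is a core vertex with $k\ge2$. A \textbf{segment} is a core path which joins two junctions and contains no other junction. Let $\Sk$ be $\A$ conditioned on $x$ being a junction, and let $x'$ be the other end of the segment that starts with $(x,y)$. Every directed core edge lies in exactly one directed segment. Hence mass transport gives
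\begin{equation}\label{eq:segment}
\Sk\Big[\sum_{e\in[x,x']}\Phi(e)\Big]=\frac{\A[\Phi(x,y)]}{\G(k\ge2)}\qquad\text{for }\Phi\ge0 .
\end{equation}

\begin{lemma}\label{lem:cheeger}
Every bounded function $\Phi$ of a rooted marked tree satisfies
\[
\Sk\big[|\Phi(x)-\Sk[\Phi(x)]|\big]\le C\,\A\big[|\Phi(y)-\Phi(x)|\big].
\]
\end{lemma}

\begin{proof}
We prove that
\begin{equation}\label{eq:gap}
\operatorname{Var}_{\Sk}(\Phi(x))\le C\,\Sk[(\Phi(x')-\Phi(x))^2].
\end{equation}
Applying this to $\one_{\{\Phi>s\}}$, integrating over $s$ and using \eqref{eq:segment} then yields the lemma.

Under $\Sk$, the marked tree has three independent parts. One is the segment $\Pi$ from $x$ to $x'$, with its edge marks and with the bushes and marks of its inner vertices. The others are the branches $\mathsf t^-$ at $x$ and $\mathsf t^+$ at $x'$ which point away from $\Pi$. Their joint law is invariant under reversing the segment. Each branch has the form $\mathsf t=(U,(\Pi_i,\mathsf t_i)_{1\le i\le k})$. Here $U$ consists of $k\ge2$, the occupation of the root and its marked bushes, and given $U$, the pairs $(\Pi_i,\mathsf t_i)$ are independent copies of $(\Pi,\mathsf t^+)$.

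Define a filtration generating $\mathsf t$ as follows. Let $\mathcal G_0$ be trivial and $\mathcal G_1=\sigma(U)$, and let $\mathcal G_{n+2}$ be generated by $U$ and all $\Pi_i$ and $\mathcal G_n(\mathsf t_i)$. Let $\Delta^\pm_a$, $a\ge0$, be the associated martingale difference projections acting on the variable $\mathsf t^\pm$, with $\Delta_0^\pm$ the expectation over $\mathsf t^\pm$. Consider the orthogonal projections
\[
Q=\sum_{a\ge b}\Delta_a^+\Delta_b^-,\qquad Q'=\sum_{a\le b}\Delta_a^+\Delta_b^-
\]
on $L^2(\Sk)$, whose norm we denote by $\|\cdot\|_2$. Assume that $\Sk[\Phi(x)]=0$. We claim that
\begin{equation}\label{eq:third}
\|Q\Phi(x)\|_2^2\le\tfrac13\|\Phi(x)\|_2^2 .
\end{equation}
By reversal, the same bound then holds for $Q'\Phi(x')$. As $I-Q\le Q'$, we obtain
\[
\|\Phi(x)-\Phi(x')\|_2\ge\|(I-Q)\Phi(x)\|_2-\|Q'\Phi(x')\|_2\ge\big(\sqrt{2/3}-\sqrt{1/3}\big)\|\Phi(x)\|_2,
\]
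which is \eqref{eq:gap}.

To prove \eqref{eq:third}, decompose $\mathsf t^-$ as above and put $(\Pi_0,\mathsf t_0)=(\Pi,\mathsf t^+)$. Given $U$, the variable $\Phi(x)$ is a symmetric function of $k+1$ i.i.d.\ pairs. Give the $i$-th pair the filtration which is trivial at level $0$ and is generated by $\Pi_i$ and $\mathcal G_{h-1}(\mathsf t_i)$ at level $h\ge1$. Taking martingale differences in every pair gives an orthogonal decomposition $\Phi(x)=\sum_h\Phi_h$ over $h=(h_0,\dots,h_k)$. Put $h^*=\max_{i\ge1}h_i$.

The component $\Phi_h$ lies in the range of $\Delta^+_{(h_0-1)_+}$. If $h^*\ge1$, it also lies in the range of $\Delta^-_{h^*+1}$, so $Q\Phi_h=0$ unless $h_0>h^*$. The component with $h=0$ is $\Sk[\Phi(x)\mid U]$. It is a centered function of $\mathsf t^-$, so $Q$ annihilates it as well. Thus only components with $h_0>h^*$ contribute to $Q\Phi(x)$. By symmetry, given $U$, they carry at most a fraction $1/(k+1)\le1/3$ of the second moment.
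\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:poincare}(i) and (ii)]
The value of $\Theta$ on a branch is $\tilde\psi$ at the root plus the average of $\Theta$ over the infinite subtrees of the children. Summing over the core neighbors $y$ of a core vertex $x$, we get
\[
\sum_y\big(\Theta(T_x^y)-\Theta(T_y^x)\big)=(k(x)+1)\,\tilde\psi(x).
\]
By \eqref{eq:edge} and the symmetry of $\A$,
\[
\A[\tilde\psi(x)F_x]=\A[(\Theta(T_x)-\Theta(T_y))F_x]=\A[\Theta(T_x)(F_x-F_y)].
\]
Now (i) follows from \eqref{eq:shift} and \eqref{eq:Rmoments}.

Let $c=\Sk[F_x]$. Lemma \ref{lem:cheeger} and \eqref{eq:shift} give $\A[\one_{\{k(x)\ge2\}}|F_x-c|]\le C\cE(f)^{1/2}$. Since $\cE(|f-c|)\le\cE(f)$, part (i) for $|f-c|$ and $\one_{\{k\ge2\}}$ yields $\A[|F_x-c|]\le C\cE(f)^{1/2}$. We may therefore replace $c$ by $\A[F_x]$. Applying (i) once more, to $|f-\A[F_x]|$ and $\psi$, proves (ii).
\end{proof}

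We turn to the bushes. Here \eqref{eq:three} is of no use, because the tagged particle cuts off the sites below it from infinity. Instead, the particle will step aside at each branching, so that the path behind it can be refilled. Let $(x,y)$ be a core edge and $b$ a bush of $x$. Let $|b|$ be its size and $\ell(b)$ the largest number of consecutive vertices of degree two in $b$. Put
\[
\en_b=\en(x,y)+\en(y,x)+\sum_{u\in b}\en(u).
\]

\begin{lemma}\label{lem:bush}
For local $f$ and all $u\in b$,
\[
|\bar F_u-\bar F_y|\le C|b|^7w_*^{-\ell(b)/2}(R_xR_y\en_b)^{1/2}.
\]
If $b$ has no vertex of degree at least three and $u$ is its leaf, the factor $|b|^7$ can be omitted.
\end{lemma}

\begin{proof}
Put $\hat m=\max_{z\in b}m_z\le|b|$. Let $z\in b\cup\{x\}$ and $u\in b\cup\{y\}$ with $u\notin[z,x]$. Lemma \ref{lem:moving} for $[z,x]$ and Lemma \ref{lem:flip} for $T_x$ give the first of the bounds
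\begin{equation}\label{eq:bushflip}
\|\partial_zF_u\|^2\le C(1+d(z,x))^3\,\hat m^3R_x\,\en_b,\qquad\|\partial_yF_u\|^2\le R_y\,\en_b .
\end{equation}
The second holds for $u\in b$, by Lemma \ref{lem:flip} for $T_y$.

A \emph{leg} is a self-avoiding path $u_0,\dots,u_n$ with $n\ge2$, $u_0\in b$ and $u_n\in b\cup\{y\}$, whose first $n-1$ steps go towards $x$, whose last step goes away from $x$, and in which $u_2,\dots,u_{n-2}$ have degree two. Put $W_j=\prod_{i<j}w_{u_i}^{-1}$. We claim that
\begin{align}\label{eq:leg}
|\bar F_{u_0}-\bar F_{u_n}|\le{}&\|\partial_{u_n}F_{u_0}\|+\sum_{j=1}^{n-1}\Big(\frac{W_{j-1}}{w_{u_n}}\Big)^{1/2}\|\partial_{u_j}F_{u_{j-1}}\|\nonumber\\
&+\sum_{j=1}^{n}\Big(\frac{W_{(j+1)\wedge n}}{w_{u_n}}\,\en(u_{j-1},u_j)\Big)^{1/2}+\sum_{j=0}^{n-1}W_j^{1/2}\|\partial_{u_j}F_{u_n}\| .
\end{align}
We use two observations. Adding the condition that $z$ is vacant changes the conditional mean of $g$ by at most the conditional mean of $|\partial_zg|$. Also, the mean of $|g|$ given an event of probability $1/W$ is at most $W^{1/2}\|g\|$. Start from $\bar F_{u_0}$ and condition on $u_n$ being vacant, which costs the first term. For $j=1,\dots,n$, condition on $u_j$ being vacant, and then move the tagged particle from $u_{j-1}$ to $u_j$, leaving $u_{j-1}$ vacant. This costs the first two sums and leads to the mean of $F_{u_n}$ given that $u_0,\dots,u_{n-1}$ are vacant. Removing these conditions in the order $u_{n-1},\dots,u_0$ costs the last sum. This proves \eqref{eq:leg}.

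At most four vertices of a leg have degree different from two. Hence the factors $1/w_z$ with $z\in b$ contribute at most $C|b|^4w_*^{-\ell(b)}$ to each $W_j/w_{u_n}$. The factor $1/w_x\le CR_x$ occurs only in the second sum, and $1/w_y\le CR_y$ occurs only in the first two sums. By \eqref{eq:bushflip}, each term in \eqref{eq:leg} is therefore at most $C|b|^5w_*^{-\ell(b)/2}(R_xR_y\en_b)^{1/2}$.

For every vertex of degree at least three strictly between $u$ and $x$, choose a child which is not on $[u,x]$. Going from $u$ through these children, in order, and then to $y$, we traverse at most $|b|$ legs. Each contributes at most $C|b|$ terms. This proves the first claim.

In the second case, $[u,y]$ is a single leg with $n=\ell(b)+2$, and $\hat m\le2$. The $j$-th terms are at most $Cw_*^{-j/2}(n+1-j)^{3/2}(R_xR_y\en_b)^{1/2}$, and their sum is at most $Cw_*^{-n/2}(R_xR_y\en_b)^{1/2}$.
\end{proof}

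\begin{proof}[Proof of Proposition \ref{pro:poincare}(iii)]
Put $s(b)=|b|^8w_*^{-\ell(b)/2}$ and
\[
\psi_0=\frac{\deg}{k+1},\qquad\psi_1=\frac1{k+1}\sum_bs(b),\qquad\psi_2^2=\frac1{k+1}\sum_bs(b)^2 .
\]
Before conditioning on survival, $k$ is binomial with parameters $Z$ and $1-q$. Thus $\E[\psi_0^2\mid Z]\le2/(1-q)^2$, and $\|\psi_0\|_m<\infty$. If $p_0=0$, there are no bushes. Otherwise, a vertex of a bush has exactly one child with probability $p_1$. A first moment bound shows that $\ell(b)\ge\ell$ has probability at most $Cp_1^\ell$. Since $p_1<w_*$ and $|b|$ has all moments, H\"older's inequality shows that $s(b)$ has a finite second moment. Hence $\|\psi_1\|_m+\|\psi_2\|_m\le C\|\psi_0\|_m<\infty$.

Let $f\ge0$ be local. By \eqref{eq:vertex}, Lemma \ref{lem:bush} and $\sum_{u\in b}\deg(u)\le2|b|$,
\[
\Q[\deg(o)f]\le C\,\A\Big[\psi_0(x)F_x+\psi_1(x)F_y+\frac1{k(x)+1}\sum_bs(b)(R_xR_y\en_b)^{1/2}\Big].
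\]
By the Cauchy--Schwarz inequality, \eqref{eq:energy} and \eqref{eq:Rmoments}, the last term has mean at most $C(\|\psi_1\|_m+\|\psi_2\|_m)\cE(f)^{1/2}$. By \eqref{eq:shift}, we can replace $F_y$ by $F_x$ at a cost of $C\cE(f)^{1/2}$. For general local $f$, apply this to $|f-c|$ with $c=\A[F_x]$, and use (ii). We get $\Q[\deg(o)|f-c|]\le C\cE(f)^{1/2}$. This also bounds $|c-\Q[f]|$, and (iii) follows.
\end{proof}

\section{Speed of the tagged particle}\label{sec:speed}

In this section we do not assume \eqref{eq:condition}.

\begin{proposition}\label{pro:ergodic}
The environment process is ergodic under $P$, also for the shift by one unit of time.
\end{proposition}

\begin{proof}
By reversibility, it suffices to show that $\cE(f)=0$ forces $f$ to be constant. By Proposition \ref{pro:poincare}(ii), there is a constant $c$ with $F_x=c$ at all core vertices, almost surely. Let $u$ lie in a bush, and let $u'$ be its neighbor towards the core. The branch $T^u_{u'}$ is infinite. Approximating $f$ by local functions and using \eqref{eq:form} and Lemma \ref{lem:flip}, we find that $\partial_{u'}F_u=0$ and $F_u^{u'\to0}=F_{u'}^{u\to0}$. Hence $F_u=c$, by induction on the distance to the core.
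\end{proof}

Let $\cE^\gamma(f)$ be the right-hand side of \eqref{eq:form} with $F_y^{o\to0}-F_o^{y\to0}$ replaced by $\gamma(o,y)+F_y^{o\to0}-F_o^{y\to0}$.

\begin{proposition}\label{pro:variational}
Almost surely, $|X_t|/t$ converges to
\begin{equation}\label{eq:variational}
v=2\inf\{\cE^\gamma(f):f\text{ local}\}.
\end{equation}
\end{proposition}

\begin{proof}
The number of jumps of the tagged particle in unit time is integrable. By Kingman's theorem for $d(X_s,X_t)$ and Proposition \ref{pro:ergodic}, $|X_t|/t$ converges almost surely to $v=\lim_tE|X_t|/t<\infty$.

Let $J_t$ be the sum of $\gamma$ over the jumps of the particle up to time $t$. As $\gamma$ is antisymmetric, this is the sum of $\gamma$ along $[X_0,X_t]$. Hence
\[
E[J_t^2]=E|X_t| .
\]
We now argue as in \cite{DFGW}. Let $\varphi=\sum_{y\sim o}(1-\eta(y))\gamma(o,y)/m_o$ and $I_t=\int_0^t\varphi(\omega_s)\dif s$. Then $\varphi\in L^2(\Q)$, and $J_t-I_t$ is a martingale with variance $2t\cE^\gamma(0)$. Time reversal on $[0,t]$ changes the sign of $J_t$ and fixes $I_t$, so $E[J_tI_t]=0$. Thus $E[J_t^2]=2t\cE^\gamma(0)-E[I_t^2]$, and \eqref{eq:KV} gives
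\[
v=2\inf_f\{\cE^\gamma(0)-2\Q[\varphi f]+\cE(f)\}.
\]
By mass transport, the expression in braces equals $\cE^\gamma(f)$.
\end{proof}

For positivity, we show that $\gamma$ cannot be approximated by gradients.

\begin{lemma}\label{lem:nogradient}
There is $c>0$ such that $\A[|\gamma(x,y)+\Phi(y)-\Phi(x)|]\ge c$ for every bounded function $\Phi$ of a rooted marked tree.
\end{lemma}

\begin{proof}
Call the left-hand side $\varepsilon$. Under $\Sk$, let $x_0=x,x_1=x',x_2,\dots$ be the non-backtracking random walk on the junctions. By the recursive description in the proof of Lemma \ref{lem:cheeger}, the marked tree seen from each segment $[x_i,x_{i+1}]$ has law $\Sk$. Given the unmarked tree and the walk, the sum of $\gamma$ along $[x_0,x_n]$ is a centered Gaussian with variance at least $n$. By \eqref{eq:segment} and Lemma \ref{lem:cheeger},
\[
\sqrt{2n/\pi}\le Cn\varepsilon+2\,\Sk\big[|\Phi(x)-\Sk[\Phi(x)]|\big]\le Cn\varepsilon+C(1+\varepsilon).
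\]
A sufficiently large fixed $n$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
Insert $\gamma(x,y)$ in the first two absolute values of \eqref{eq:three}. The proof of \eqref{eq:shift} then gives $\A[|\gamma(x,y)+F_y-F_x|]\le C\cE^\gamma(f)^{1/2}$. Hence $v>0$, by Proposition \ref{pro:variational} and Lemma \ref{lem:nogradient}. Finally, recall that the initial law is equivalent to $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
By dominated convergence, we can restrict \eqref{eq:variational} to local functions which vanish unless the ball on which they depend has at most a fixed number of vertices. Expand such a function as
\[
F_x=\sum_{S\not\ni x}a_x(S)\prod_{z\in S}\frac{\rho-\eta(z)}{\rho}.
\]
The resulting class of bounded coefficient families $a$ does not depend on $\rho$. Each factor is centered, equals $1$ at a vacant site, and has variance $s=(1-\rho)/\rho$. Write $Sz=S\cup\{z\}$. Orthogonality and $1/\rho=1+s$ turn \eqref{eq:variational} into $v(\rho)/(1-\rho)=\inf_a\Gamma_a(s)$, where
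\begin{align}\label{eq:Gamma}
\Gamma_a(s)=\U\Big[&\sum_{y\sim o}\ \sum_{S\not\ni o,y}s^{|S|}\big(\gamma(o,y)\one_{\{S=\emptyset\}}+a_y(S)+a_y(So)-a_o(S)-a_o(Sy)\big)^2\nonumber\\
&+2(1+s)\sum_{\{z,z'\}\not\ni o}\ \sum_{S\not\ni o,z,z'}s^{|S|}\big(a_o(Sz)-a_o(Sz')\big)^2\Big].
\end{align}
This is a polynomial in $s$ with non-negative coefficients. Hence $v(\rho)/(1-\rho)$ is non-increasing in $\rho$, and it tends to $\inf_a\Gamma_a(0)$ as $\rho\uparrow1$.

Put $\vartheta(x,y)=\gamma(x,y)+a_y(\emptyset)-a_x(\emptyset)$. The proof of Proposition \ref{pro:variational}, applied to a single particle, shows that
\begin{equation}\label{eq:v0}
v_0=\inf_{a(\emptyset)}\U\Big[\sum_{y\sim o}\vartheta(o,y)^2\Big].
\end{equation}

\emph{Upper bound.} Multiply a given $a(\emptyset)$ by $1-2\varepsilon$, put $a_x(\{y\})=\varepsilon\gamma(x,y)$ for $y\sim x$, and set all other coefficients to zero. This family can be used after truncation, by \eqref{eq:moments} and dominated convergence. The term with $S=\emptyset$ in the first line of \eqref{eq:Gamma} is $(1-2\varepsilon)^2\vartheta(o,y)^2$. By \eqref{eq:moments}, all other terms together contribute at most $C(1+s)\varepsilon^2$. Thus, for small $\varepsilon>0$,
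\[
\frac{v(\rho)}{1-\rho}\le(1-2\varepsilon)^2v_0+C(1+s)\varepsilon^2<v_0 .
\]

\emph{Lower bound.} Keep only the terms with $S=\emptyset$. For a core edge $\{o,y\}$, let $r_y$ be the effective resistance from $y$ to infinity in $T^o_y$, and define $r_o$ in the same way. The edges of $T_y^o$ contribute at least $2a_o(\{y\})^2/(\rho r_y)$ to the second line of \eqref{eq:Gamma}. After symmetrizing by mass transport, the edge $(o,y)$ therefore contributes at least
\[
\min_{a,a'\in\mathbb R}\Big\{(\vartheta(o,y)+a'-a)^2+\frac{a^2}{\rho r_y}+\frac{a'^2}{\rho r_o}\Big\}=\frac{\vartheta(o,y)^2}{1+\rho(r_o+r_y)} .
\]
Consequently,
\begin{equation}\label{eq:lower}
\frac{v(\rho)}{1-\rho}\ge c_0\inf_{a(\emptyset)}\A\Big[\frac{\vartheta(x,y)^2}{1+\rho(r_x+r_y)}\Big].
\end{equation}
Thomson's principle for the flow $\theta$ gives $\A[r_x]\le\sum_{n\ge1}\beta^n$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:nogradient}, the right-hand side of \eqref{eq:lower} is bounded away from zero, uniformly in $\rho$. This proves (i).

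On the $d$-regular tree, $v_0=d-2$ and $r_x=1/(d-2)$. So \eqref{eq:lower}, \eqref{eq:edge} and \eqref{eq:v0} give the lower bound in (ii). For the limit, take
\[
a_x(\{z\})=\frac{\vartheta(x,y)}d\,(d-1)^{-d(y,z)}\qquad\text{for }z\in T^x_y,
\]
and $a_x(S)=0$ for $|S|\ge2$, again after truncation. At $s=0$, the edge $(o,y)$ contributes $\vartheta(o,y)^2$ times $(1-2/d)^2+2(d-2)/d^2=(d-2)/d$. By \eqref{eq:v0}, we get $\inf_a\Gamma_a(0)\le(d-2)^2/d$, which matches the lower bound.
\end{proof}

\section{Diffusivity of the tagged particle}\label{sec:clt}

Throughout this section we assume \eqref{eq:condition}. Extend the stationary process to all $t\in\mathbb R$, and let $(\cF_t)$ be its augmented natural filtration. Given $\omega_0$, the future and the reversed past are independent with law $P_{\omega_0}$. By Theorem \ref{thm:LLN}, $X_t$ converges to ends $\xi^\pm$ of $T$ as $t\to\pm\infty$. Let $D_t$ be the number of common edges of the rays from $X_t$ to $\xi^+$ and to $\xi^-$.

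For a directed edge $e=(z,z')$, let $H_e(t)$ be the probability, given $\cF_t$, that $\xi^+$ is an end of $T^z_{z'}$. This is a martingale and a function of $(T,X_t,\eta_t)$. Write $|e|=|z'|$ if $e$ points away from $o$. Then
\begin{equation}\label{eq:Dtail}
P_\omega(D_0\ge n)=\sum_{|e|=n}H_e(0)^2,\qquad n\ge1 .
\end{equation}

\begin{lemma}\label{lem:gromov}
We have $E[D_0^2]<\infty$. In particular, $\xi^+\ne\xi^-$ almost surely.
\end{lemma}

\begin{proof}
Let $\chi\colon\mathbb N_0\to[0,\infty)$ have finite support, with $\chi(0)=\chi(1)=0$. For $e=(z,z')$, put $\chi_e(x)=\chi(d(x,z'))$ if $e$ points away from $x$, and $\chi_e(x)=0$ otherwise. Define $f$ by
\[
f(\omega_t)=\sum_e\gamma_0(e)\chi_e(X_t)H_e(t).
\]
For any vertex, the values $H_e(t)$ on the edges pointing away from it at a given distance sum to one. Hence $f\in L^2(\Q)$, and all sums below are bounded. We integrate out $\gamma_0$ and use the martingale property. Then we symmetrize by time reversal and use $2ab\le a^2+b^2$. This gives
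\begin{align*}
\Q[f(f-P_tf)]&=E\sum_e\chi_e(X_0)\big(\chi_e(X_0)-\chi_e(X_t)\big)H_e(0)H_e(t)\\
&=\frac12E\sum_e\big(\chi_e(X_0)-\chi_e(X_t)\big)^2H_e(0)H_e(t)\\
&\le\frac12E\sum_e\big(\chi_e(X_0)-\chi_e(X_t)\big)^2H_e(0)^2 .
\end{align*}
The jump times of the particle form a simple stationary point process of finite intensity, so the probability of two or more jumps in $[0,t]$ is $o(t)$. Given $\omega_0$, the probability that the first jump occurs before time $t$ and goes to a given neighbor is at most $t$. Dividing by $t$ and letting $t\downarrow0$, we see that $f$ is in the domain of $\cE$. By \eqref{eq:Dtail},
\[
\cE(f)\le E\Big[\deg(o)\sum_{n=1}^{D_0}\max_\pm|\chi(n\pm1)-\chi(n)|^2\Big].
\]
Given $(T,\eta)$, the variable $f$ is a centered Gaussian with variance $E_\omega[\sum_{n\le D_0}\chi(n)^2]$. So Proposition \ref{pro:poincare}(iii) gives
\[
\Q\Big[\deg(o)\Big(E_\omega\sum_{n\le D_0}\chi(n)^2\Big)^{1/2}\Big]\le C\cE(f)^{1/2}.
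\]
Take $\chi(n)=(n-1)_+^{3/2}$ for $n\le K$. After $K$, let $\chi$ decrease to zero so slowly that these squared increments sum to at most one. Put $y_K=E[\deg(o)(D_0\wedge K)^2]<\infty$. The first bound gives $\cE(f)\le C(1+y_K)$. We have $\sum_{n\le D_0}\chi(n)^2\ge\frac14((D_0\wedge K)-1)_+^4$, so the second bound and Jensen's inequality yield
\[
y_K\le C+C(1+y_K)^{1/2}.
\]
Hence $y_K$ is bounded uniformly in $K$.
\end{proof}

For an end $\xi$, the \textbf{horodistance} from $x$ to $y$ is $\langle y-x\rangle_\xi=\lim_{z\to\xi}(d(y,z)-d(x,z))$. Put
\[
B_t=\langle X_t-X_0\rangle_{\xi^-},\qquad B_t^+=-\langle X_t-X_0\rangle_{\xi^+}.
\]
Unlike the horodistance for a fixed ray, these processes have stationary increments. Note that $D_t$ is the distance from $X_t$ to the line joining $\xi^-$ and $\xi^+$. Projecting on this line shows that
\begin{equation}\label{eq:geometry}
B_t=B_t^++2(D_t-D_0),\qquad B_t\le|X_t|\le|B_t|+2D_0+2D_t .
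\end{equation}
Since $X_t\to\xi^+\ne\xi^-$, the difference $|X_t|-B_t$ is almost surely bounded on $t\ge0$. The ergodic theorem and \eqref{eq:geometry} therefore give $E[B_1^+]=E[B_1]=v$. Let
\begin{equation}\label{eq:Psi}
\Psi_t=E[D_t\mid\cF_t]=\sum_{e\in[X_t,\xi^-)}H_e(t),
\end{equation}
where the edges point towards $\xi^-$. This is a stationary process in $L^2$.

\begin{lemma}\label{lem:decomposition}
There are a function $u\in L^1(\Q)$ and a square integrable $(\cF_t)$-martingale $N$ with stationary ergodic increments such that, for c\`adl\`ag versions of $\Psi_t$ and $U_t=u(\omega_t)$,
\begin{equation}\label{eq:decomposition}
B_t-vt=N_t+2(\Psi_t-\Psi_0)-(U_t-U_0).
\end{equation}
Almost surely, $\sup_{s\le t}(|\Psi_s|+|U_s|)/\sqrt t\to0$ in $P(\,\cdot\mid\cF_0)$-probability. Moreover, $E[(B_t-vt)^2]\le C(1+t)$.
\end{lemma}

\begin{proof}
At a jump along $e$, the process $B^+$ increases by one if $\xi^+$ lies beyond $e$, and it decreases by one otherwise. Let $h_y(\omega)$ be the value of $H_{(o,y)}$ in the state obtained from $\omega$ by the jump from $o$ to $y$, and put
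\[
\phi=\frac1{m_o}\sum_{y\sim o}(1-\eta(y))(2h_y-1).
\]
The strong Markov property at the jump times gives
\[
E[B_t^+-B_s^+\mid\cF_s]=E\Big[\int_s^t\phi(\omega_r)\dif r\Bigm|\cF_s\Big].
\]
Thus $\Q[\phi]=v$. The process $B$ is adapted, so by \eqref{eq:geometry},
\[
N_t'=B_t-2(\Psi_t-\Psi_0)-\int_0^t\phi(\omega_s)\dif s
\]
is a martingale. To reach a vertex $z$ by time $1$, the particle needs the clocks along $[o,z]$ to ring in order, and this has probability at most $1/|z|!$. By \eqref{eq:moments}, $\sup_{s\le1}|X_s|\in L^2$. Hence $N'$ is square integrable, and Doob's inequality gives $\sup_{s\le1}|\Psi_s|\in L^2$. By stationarity and the Borel--Cantelli lemma, $\Psi_t=o(\sqrt t)$ almost surely.

The function $g=\phi-v$ is centered, and $|g|\le C\deg(o)$. By Proposition \ref{pro:poincare}(iii), $\|g\|_{-1}<\infty$. The centered functions $u_\lambda=(\lambda-L)^{-1}g$ are then Cauchy for $\cE$. So their Dynkin martingales converge in $L^2$ to a martingale additive functional $M$. By Proposition \ref{pro:poincare}(iii) again, $u_\lambda$ converges in $L^1(\deg(o)\Q)$ to some $u$. Therefore
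\[
U_t=U_0+M_t-\int_0^tg(\omega_s)\dif s,\qquad\Q[|ug|]<\infty .
\]
This gives \eqref{eq:decomposition} with $N=N'+M$. The second moment bound follows from the definition of $N'$ and \eqref{eq:KV}.

It remains to control $U$, which need not be square integrable. Let $\Phi$ be an even $C^2$ function which vanishes on $[-K,K]$, with $0\le\Phi''\le2$ and $\Phi(x)\ge(|x|-K-1)_+^2$. By It\^o's formula, $\Phi(U_t)$ is at most the sum of $\Phi(U_0)$, a local martingale started at zero, and
\[
A_t=2\int_0^t\one_{\{|U_s|>K\}}|U_s\,g(\omega_s)|\dif s+\int_0^t\one_{\{|U_{s-}|\vee|U_s|>K\}}\dif[M]_s .
\]
Optional stopping yields
\[
P\Big(\sup_{s\le n}\Phi(U_s)>\varepsilon n\Bigm|\cF_0\Big)\le\frac{\Phi(U_0)+E_{\omega_0}[A_n]}{\varepsilon n}.
\]
Since $A$ is an integrable additive functional, Hopf's ergodic theorem for $P_1$ shows that the right-hand side converges almost surely to $E[A_1]/\varepsilon$. By dominated convergence, $E[A_1]\to0$ as $K\to\infty$.
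\end{proof}

\begin{lemma}\label{lem:sigma}
The constant $\sigma^2=E[N_1^2]$ is positive.
\end{lemma}

\begin{proof}
Suppose that $N\equiv0$. Orient all edges away from $X_0$, and let $I_e$ be the indicator that $\xi^-$ lies beyond $e$. By \eqref{eq:Psi},
\[
B_t-2(\Psi_t-\Psi_0)=2\sum_eI_e\big(H_e(0)-H_e(t)\big)+\sum_{e\in[X_0,X_t]}\big(2H_e(t)-1\big).
\]
Given $(\omega_s)_{s\ge0}$, the mean of $I_e$ is $H_e(0)$. Put $G(\omega)=E_\omega[D_0]$. By \eqref{eq:Dtail}, $G(\omega_t)$ is the sum of $(1-H_e(t))^2$ over $e\in[X_0,X_t]$ and of $H_e(t)^2$ over all other edges. Taking the conditional expectation in \eqref{eq:decomposition}, we obtain
\[
\sum_e\big(H_e(t)-H_e(0)\big)^2-vt=(G-u)(\omega_t)-(G-u)(\omega_0)
\]
almost surely. Time reversal on $[0,t]$ fixes the left-hand side and changes the sign of the right-hand side, so both vanish. By stationarity, almost surely
\[
\sum_e\big(H_e(t)-H_e(s)\big)^2=v(t-s)\qquad\text{for all rational }0\le s<t .
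\]
Each $H_e$ thus has a continuous version. Under $P_\omega$, it is a martingale in the filtration of the Poisson clocks, and continuous martingales in such a filtration are constant. Hence $v=0$, contradicting Theorem \ref{thm:LLN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}(i)]
By the ergodic theorem, the averaged conditional variances of the increments $N_{n+1}-N_n$ converge almost surely to $\sigma^2$, and the conditional Lindeberg condition holds almost surely. The martingale invariance principle \cite[Chapter 4]{HH} therefore applies under $P(\,\cdot\mid\cF_0)$, almost surely. The oscillation of $N$ on $[n,n+1]$ is almost surely $o(\sqrt n)$, by Doob's inequality and stationarity. Recall that $|X_t|-B_t$ is bounded. The convergence of $Y^t$ now follows from Lemmas \ref{lem:decomposition} and \ref{lem:sigma}, because the law of $Y^t$ given $\cF_0$ is its law under $P_{\omega_0}$.

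By \eqref{eq:geometry} and Lemma \ref{lem:decomposition}, $(Y_1^t)_{t\ge1}$ is bounded in $L^2(P)$. The annealed law has a square integrable density with respect to $P$, by \eqref{eq:moments}. Under the annealed law, $(Y_1^t)_{t\ge1}$ is therefore uniformly integrable, and its mean tends to zero.
\end{proof}

\section{Trapping of the tagged particle}\label{sec:traps}

Assume now that $p_0>0$ and $p_1\ge w_*$. Fix $j\ge2$ with $p_j>0$, and let $\ell\ge2$. A \textbf{trap} is a bush which consists of a leaf and $\ell-1$ vertices of degree two, and which is the only bush of a core vertex of degree $j+1$. Let $\psi$ be the indicator of this decoration, and let $A$ be the event that the root is the leaf of a trap. Put
\[
\tau=w_*^{-\ell},\qquad\delta=\Q(A).
\]
By \eqref{eq:vertex}, $\delta=c_1\G[\psi]=c_2p_1^\ell=c_2\tau^{-\kappa}$, with $c_1,c_2>0$ independent of $\ell$.

\begin{lemma}\label{lem:trap}
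Fix $K\ge1$ and $\varepsilon\in(0,1)$, and put $t_\ell=K\tau/\delta$. Let $\mathcal T_\ell$ be the event that the particle stays in one trap throughout $[s,s+\varepsilon\tau]$ for some $s\in[0,t_\ell]$. Then
\[
\liminf_{\ell\to\infty}P(\mathcal T_\ell)\ge1-C/K-C\varepsilon .
\]
\end{lemma}

\begin{proof}
We first show that the process spends enough time in $A$. By \eqref{eq:edge}, $\A[F_x]=\Q[\varrho f]$ for a probability density $\varrho\le C\deg(o)$. By \eqref{eq:vertex}, $\Q[\one_Af]=c_1\A[\psi(x)\bar F_u]$, where $u$ is the leaf of the trap at $x$. We replace $\bar F_u$ by $\bar F_y$ using the second part of Lemma \ref{lem:bush}, then $\bar F_y$ by $\bar F_x$ using \eqref{eq:shift}, and finally $\psi$ by $\G[\psi]$ using Proposition \ref{pro:poincare}(i). Since $\|\psi\|_m^2\le C\delta$, the bounds \eqref{eq:energy} and \eqref{eq:Rmoments} give
\[
\big|\Q[(\one_A-\delta\varrho)f]\big|\le C(\delta\tau)^{1/2}\cE(f)^{1/2}
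\]
for all local $f$. By \eqref{eq:KV} and Chebyshev's inequality,
\[
P\Big(\Big|\int_0^{t_\ell}(\one_A-\delta\varrho)(\omega_s)\dif s\Big|>\frac{\delta t_\ell}4\Big)\le\frac{C\tau}{\delta t_\ell}=\frac CK .
\]
The function $\varrho$ does not depend on $\ell$, and its time average tends to one. Hence the time spent in $A$ before $t_\ell$ is at least $\delta t_\ell/2$, with probability at least $1-C/K-o(1)$.

Next we show that most of this time belongs to long visits. Let $A'\supseteq A$ be the event that the root lies in a trap and all sites below it are vacant. No particle can pass the tagged particle inside a trap. So the process can leave $A'$ only by a jump of the tagged particle from the top of an otherwise empty trap. Under $P$, such jumps have intensity at most $C\delta w_*^\ell=C\delta/\tau$. Therefore the set of times $s\le t_\ell$ such that $\omega_s\in A$ and the process leaves $A'$ by time $s+\varepsilon\tau$ has expected measure at most $C\varepsilon\delta t_\ell$. Markov's inequality concludes the proof.
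\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}(ii)]
On $\mathcal T_\ell$, the process $|X_s|-vs$ decreases by at least $v\varepsilon\tau-\ell$ during an interval of length $\varepsilon\tau$ contained in $[0,2t_\ell]$. We have $t_\ell=K\tau^{1+\kappa}/c_2$, and $t_{\ell+1}/t_\ell$ is constant. As $K$ and $\varepsilon$ are arbitrary, Lemma \ref{lem:trap} gives the lower bound on the fluctuations under $P$. It carries over to the annealed law by absolute continuity.

Since $\kappa\le1$, on $\mathcal T_\ell$ the process $Y^{2t_\ell}$ changes by an amount bounded away from zero on an interval of length $\varepsilon\tau/(2t_\ell)\to0$. Hence, if $Y^t$ converges under $P_\omega$ to a continuous process, then $P_\omega(\mathcal T_\ell)\to0$ for all rational $K$ and $\varepsilon$. By Lemma \ref{lem:trap}, the set of $\omega$ with the latter property has $\Q$-measure at most $C/K+C\varepsilon$ for all such $K$ and $\varepsilon$. It is therefore a null set.
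\end{proof}

\section{Open problems}

When \eqref{eq:condition} fails, we only have a lower bound on the fluctuations. We expect its exponent to be sharp.

\begin{conjecture}
If $p_0>0$ and $p_1>w_*$, then $(|X_t|-vt)/t^{1/(1+\kappa)}$ is tight. If $p_0>0$ and $p_1=w_*$, then a central limit theorem holds with normalization $\sqrt{t\log t}$.
\end{conjecture}

We do not know a closed expression for $v$, even on regular trees.

\begin{question}
Is the speed in the variable speed model a smooth function of $\rho$? In particular, does it have a singularity at $\rho=1-p_1$ when the tree has leaves?
\end{question}

\appendix
\section{Appendix}

We complete the proof of Proposition \ref{pro:form} by showing that the local functions are a core. Let $\mathcal C$ be their closure for the norm $(\Q[f^2]+\cE(f))^{1/2}$. Let $f$ be local with radius $r$ and $|f|\le1$, and put $g=P_tf$.

Run two processes with the same clocks, started from configurations which differ only at one site $z$, where $|z|=n>3r+3$. Put $j=\lfloor n/3\rfloor$. The two values of $f$ at time $t$ agree unless the first $j$ edges of $[o,z]$ ring in order, or the first $j$ edges of $[z,o]$ ring in order, before time $t$. Here an edge rings if one of its two clocks does. Indeed, otherwise the two tagged particles coincide and stay at distance greater than $r$ from all discrepancies. So changing $\eta(z)$ changes $g$ by at most $\delta_n=4(2t)^j/j!$.

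Let $g_n$ be $g$ evaluated after removing all particles at distance at least $n$ from the root. This function is local. The same coupling and a union bound give $|g-g_n|\le\delta_n\#\{z:|z|=n\}$. By \eqref{eq:moments} and boundedness, $g_n\to g$ in $L^2(\Q)$. Moreover, \eqref{eq:form} yields
\[
\sup_n\cE(g_n)\le C\sum_{i\le3r+4}\mathfrak m^i+C\sum_{i>3r+3}\mathfrak m^i(\delta_i+\delta_{i+1})^2<\infty .
\]
By weak compactness, $P_tf\in\mathcal C$. Consequently, $(1-L)^{-1}f=\int_0^\infty e^{-t}P_tf\dif t$ lies in $\mathcal C$. If $h$ is in the domain of $\cE$ and is orthogonal to $\mathcal C$ for the form inner product, it follows that $\Q[hf]=0$ for all local $f$. Hence $h=0$. \qed

\end{document}
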